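\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\qn}[1]{\langle #1\rangle}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{^{\mathsf{T}}}

\begin{document}

\title[The intersection-weighted Erd\H{o}s--Ko--Rado theorem]{The exact range of the intersection-weighted Erd\H{o}s--Ko--Rado theorem}
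\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a family $\cF$ of $k$-subsets of $[n]$ and $A\in\cF$, let $t_\cF(A)$ be the smallest size of an intersection of $A$ with a member of $\cF$. Tompkins showed that $\sum_{A\in\cF}\binom{n-t_\cF(A)}{k-t_\cF(A)}^{-1}\leq 1$ when $n$ is sufficiently large, which contains the Erd\H{o}s--Ko--Rado theorem for all intersection sizes at once. We determine exactly when this inequality is true: for $n>k$ it holds for all $\cF$ if and only if $n\geq 2k+\lfloor (k-1)^2/4\rfloor$. We also find the exact range when the values $t_\cF(A)$ are confined to an interval, and we prove the analogue for subspaces of a finite vector space in the optimal range $n\geq 2k$. All three results are derived from one more general statement.
\end{abstract}

\maketitle

\section{Introduction}

A family $\cF$ of sets is \emph{$t$-intersecting} if $|A\cap B|\geq t$ for all $A,B\in\cF$. In $[n]^{(k)}$, the collection of all $k$-subsets of $[n]$, the simplest examples are the \emph{$t$-stars}, which consist of all $k$-sets containing a fixed $t$-set. Erd\H{o}s, Ko, and Rado~\cite{EKR} showed that these are the largest examples when $n$ is large. The exact range of $n$ was found by Frankl~\cite{Frankl} for $t\geq 15$ and by Wilson~\cite{Wilson} for all $t$.

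\begin{theorem}\label{thm:EKR}
Let $1\leq t\leq k$ and $n\geq(t+1)(k-t+1)$. Every $t$-intersecting family $\cF\subseteq[n]^{(k)}$ satisfies $|\cF|\leq\binom{n-t}{k-t}$. If $n>(t+1)(k-t+1)$, then only $t$-stars attain this bound.
\end{theorem}

For smaller $n$ the largest families were determined by Ahlswede and Khachatrian~\cite{AK}.

Theorem~\ref{thm:EKR} takes only the smallest intersection in the whole family into account. A \emph{localised} version of an extremal theorem instead weights each object by a parameter measured at that object, see for instance~\cite{Bradac,MT}. For $A\in\cF$ set
\[
t_\cF(A)=\min_{B\in\cF}|A\cap B|\,,
\]
which may be $0$. Recently Tompkins~\cite{Tompkins} proved that if $n$ is sufficiently large in terms of $k$, then families $\cF\subseteq[n]^{(k)}$ satisfy
\begin{align}\label{eq:main}
\sum_{A\in\cF}\binom{n-t_\cF(A)}{k-t_\cF(A)}^{-1}\leq 1\,,
\end{align}
and he deduced an extension of Hilton's theorem~\cite{Hilton} on cross-intersecting families. In a $t$-intersecting family every summand is at least $\binom{n-t}{k-t}^{-1}$, so~\eqref{eq:main} gives the bound in Theorem~\ref{thm:EKR} for all $t$ simultaneously. This leaves the problem that Frankl and Wilson solved for the classical theorem, namely to determine for which $n$ the inequality is true. Our first result solves it for every $k$.

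\begin{theorem}\label{thm:sets}
Let $n>k\geq 1$. The inequality~\eqref{eq:main} holds for all $\cF\subseteq[n]^{(k)}$ if and only if
\begin{align}\label{eq:range}
n\geq 2k+\Big\lfloor\frac{(k-1)^2}{4}\Big\rfloor\,.
\end{align}
If~\eqref{eq:range} is strict, then equality holds in~\eqref{eq:main} precisely for the $t$-stars with $0\leq t\leq k$.
\end{theorem}

Note that the bound in Theorem~\ref{thm:EKR} holds for every $t$ as soon as $n\geq\lfloor(k+2)^2/4\rfloor$. The threshold~\eqref{eq:range} is larger by $\lfloor(k-1)/2\rfloor$. Thus, for every $k\geq3$ there are values of $n$ for which stars are optimal for each single $t$ and yet~\eqref{eq:main} fails.

Theorem~\ref{thm:sets} is the case $a=0$, $b=k$ of the next result, in which the threshold is linear in $k$ when $b$ is bounded.

\begin{theorem}\label{thm:interval}
Let $0\leq a<b\leq k<n$, and for $A\in\cF$ write $\tau(A)=\min\{t_\cF(A),b\}$. Then
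\begin{align}\label{eq:interval}
\sum_{A\in\cF}\binom{n-\tau(A)}{k-\tau(A)}^{-1}\leq 1
\end{align}
holds for all $a$-intersecting families $\cF\subseteq[n]^{(k)}$ if and only if
\begin{align}\label{eq:range2}
n\geq 2k+\max_{a\leq t<b}t(k-1-t)\,.
\end{align}
If~\eqref{eq:range2} is strict, then equality holds in~\eqref{eq:interval} precisely for the $t$-stars with $a\leq t\leq b$.
\end{theorem}

Taking $a=t$ and $b=t+1$ we obtain the following sharpening of the bound in Theorem~\ref{thm:EKR}.

\begin{cor}\label{cor:two}
Let $0\leq t<k$ and $n\geq(t+2)(k-t)+t$. If $\cF\subseteq[n]^{(k)}$ is $t$-intersecting and $\cG=\{A\in\cF\colon t_\cF(A)>t\}$, then
\[
|\cF|+\frac{n-k}{k-t}\,|\cG|\leq\binom{n-t}{k-t}\,.
\]
The statement is false for every smaller $n>k$.
\end{cor}

Inequalities of this kind were known in their exact range when one distinguishes only the label $0$ and one positive label. Corollary~\ref{cor:two} for $t=0$ is the inequality behind Borg's proof~\cite{Borg} of Hilton's theorem, and Wang and Zhang~\cite{WZ} extended that inequality to general symmetric systems.

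Our argument also applies to subspaces. The analogue of Theorem~\ref{thm:EKR} for $n\geq 2k$ is due to Hsieh~\cite{Hsieh} and to Frankl and Wilson~\cite{FW}, and the classification of the extremal families was completed by Tanaka~\cite{Tanaka}. Here the localised inequality holds in the same range as the classical one. We write $\gb{n}{k}$ for the Gaussian binomial coefficient.

\begin{theorem}\label{thm:spaces}
Let $q$ be a prime power and $n>k\geq1$. For a family $\cF$ of $k$-dimensional subspaces of $\mathbb{F}_q^n$ set $t_\cF(A)=\min_{B\in\cF}\dim(A\cap B)$. Then
\[
\sum_{A\in\cF}\gb{n-t_\cF(A)}{k-t_\cF(A)}^{-1}\leq1
\]
holds for all such $\cF$ if and only if $n\geq2k$. In this range equality holds if and only if for some $0\leq t\leq k$ we have $|\cF|=\gb{n-t}{k-t}$ and $\dim(A\cap B)\geq t$ for all $A,B\in\cF$.
\end{theorem}

We treat sets and subspaces together and derive all of these upper bounds from Proposition~\ref{prop:general}.

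\subsection{Idea of the proof}

Suppose for a moment that there were a chain $\cD_0\subseteq\dots\subseteq\cD_k=[n]^{(k)}$ in which $\cD_t$ is a Steiner system, that is, every $t$-set lies in exactly one member of $\cD_t$. After a random permutation of $[n]$, a given $k$-set lies in $\cD_t$ with probability $\binom{n-t}{k-t}^{-1}$. Distinct members of $\cD_t$ share fewer than $t$ points, so at most one $A\in\cF$ can satisfy $A\in\cD_{t_\cF(A)}$. Taking expectations would give~\eqref{eq:main}.

Such chains need not exist. For a single $t$, Wilson's proof replaces the Steiner system by a positive semidefinite matrix $W_t$, following the methods of Delsarte~\cite{Delsarte} and Lov\'asz~\cite{Lovasz} (see~\cite{GG} for the link with designs). Our replacement for the inclusion $\cD_t\subseteq\cD_{t+1}$ is that $W_t-W_{t+1}$ is positive semidefinite as well.

If $\Phi$ denotes the sum in~\eqref{eq:main}, then $\Phi-\Phi^2$ turns out to be a sum of values of the quadratic forms $W_t-W_{t+1}$. Each of these differences comes from extrapolating a polynomial of degree at most $t$ from the points $0,\dots,t$ to the point $k$. Its eigenvalues are therefore tails of explicit alternating sums, and we can decide exactly when all of them are non-negative.

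\section{Notation and preliminaries}\label{sec:notation}

For integers $i\leq j$ we write $[i,j]=\{i,\dots,j\}$, and $(m)_i=m(m-1)\cdots(m-i+1)$ is the falling factorial. Let $q$ be $1$ or a prime power. If $q=1$, an \emph{element} is a subset of $[n]$ and its \emph{rank} $|A|$ is its size. Otherwise an element is a subspace of $\mathbb{F}_q^n$ and its rank $|A|$ is its dimension. Set $\qn{m}=1+q+\dots+q^{m-1}$ and let $\gb{m}{i}$ be the number of elements of rank $i$ contained in one of rank $m$. For $q=1$ these are $m$ and $\binom{m}{i}$.

From now until the end of the proof of Proposition~\ref{prop:general} we assume that $n\geq2k\geq 2$. Let $X$ be the set of elements of rank $k$. An element $T$ of rank $t\leq k$ is contained in exactly
\[
c_t=\gb{n-t}{k-t}
\]
members of $X$, and $c_0>c_1>\dots>c_k=1$. We write $\one_T\in\mathbb{R}^X$ for the indicator vector of these members. Given $T\subseteq A\in X$ with $|T|=t$, let $d_t$ be the number of $B\in X$ with $A\cap B=T$. Then $v_t=\gb{k}{t}d_t$ is the number of $B\in X$ with $|A\cap B|=t$. Since $n\geq2k$, both numbers are positive for all $t\in[0,k]$, and $v_k=1$.

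Let $U_i$ be the span of the vectors $\one_T$ with $|T|=i$ and let $U_{-1}=\{0\}$. We have $U_0\subseteq\dots\subseteq U_k=\mathbb{R}^X$, and we set $V_j=U_j\cap U_{j-1}^{\perp}$. A real $X\times X$ matrix $M$ is \emph{invariant} if $M(A,B)$ depends only on $x=|A\cap B|$, and then we denote this entry by $M(x)$.

We use the following standard facts about the Johnson and Grassmann schemes (see~\cite{Delsarte2,GM}). The spaces $V_0,\dots,V_k$ are non-zero, and the orthogonal projections $E_0,\dots,E_k$ onto them form a basis of the space of invariant matrices. In particular, an invariant matrix $M$ acts on $V_j$ as a scalar $\lambda_j(M)$. Set $Q_j(x)=E_j(x)/E_j(k)$. Comparing diagonal entries in $ME_j=\lambda_j(M)E_j$ gives
\begin{align}\label{eq:eigen}
\lambda_j(M)=\sum_{x=0}^kv_xM(x)Q_j(x)\,.
\end{align}
For $q=1$ the adjacency matrix of the Kneser graph has eigenvalue $(-1)^j\binom{n-k-j}{k-j}$ on $V_j$ (see~\cite{Lovasz,GM}), so in this case~\eqref{eq:eigen} yields
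\begin{align}\label{eq:kneser}
Q_j(0)=(-1)^j\frac{(k)_j}{(n-k)_j}\,.
\end{align}

The functions $Q_j$ are Hahn or $q$-Hahn polynomials. We include a proof of the expansion that we need.

\begin{fact}\label{fact:expansion}
For each $j\in[0,k]$ there are real numbers $s_0,\dots,s_j$ such that
\[
Q_j(x)=\sum_{i=0}^js_i\gb{x}{i}\Big/\gb{k}{i}\qquad\text{for all }x\in[0,k]\,.
\]
They satisfy $s_0+\dots+s_j=1$, $s_j>0$, and $s_{i+1}=-\rho_is_i$ for $0\leq i<j$, where
\begin{align}\label{eq:rho}
\rho_i=\frac{q^i\qn{j-i}\qn{n+1-i-j}}{\qn{k-i}\qn{i+1}}\geq\frac{q^i\qn{n-2i}}{\qn{k-i}\qn{i+1}}>0\,.
\end{align}
\end{fact}

\begin{proof}
Let $P$ be the invariant matrix with $P(x)=\gb{x}{k-1}$ and let $|T|=i$. The entry $(P\one_T)(B)$ counts the pairs $(C,B')$ in which $C\subseteq B$ has rank $k-1$ and $B'\in X$ contains both $C$ and $T$. If $T\subseteq B$, there are $\qn{k-i}\qn{n-k+1}+\qn{k}-\qn{k-i}$ such pairs. If $|T\cap B|=i-1$, there are $\qn{k-i+1}$, and otherwise there are none. Using $\qn{k}-\qn{k-i}=q^{k-i}\qn{i}$ we get
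\[
P\one_T=\mu_i\one_T+\qn{k-i+1}\sum_{T'\subseteq T,\ |T'|=i-1}\one_{T'}\,,
\]
where $\mu_i=\qn{k-i}\big(\qn{n-k+1}-\qn{i}\big)$. Thus $P$ acts on $U_i/U_{i-1}$ as $\mu_i$, and so $\lambda_i(P)=\mu_i$. For $i<j$ we have $\mu_i-\mu_j=q^i\qn{j-i}\qn{n+1-i-j}>0$. In particular $\mu_i-\mu_j\geq\mu_i-\mu_{i+1}$, which is the inequality in~\eqref{eq:rho}.

Fix $A\in X$ and let $g_i$ be the sum of the vectors $\one_T$ over all $T\subseteq A$ of rank $i$, so that $g_i(B)=\gb{|A\cap B|}{i}$. With $g_{-1}=0$ the above yields
\[
Pg_i=\mu_ig_i+\qn{k-i+1}^2g_{i-1}\,.
\]
By triangularity, $g_0,\dots,g_k$ form a basis of the vectors whose entry at $B$ depends only on $|A\cap B|$. Hence the vector $h\in V_j$ with $h(B)=Q_j(|A\cap B|)$ can be written as $h=\sum_{i=0}^k\alpha_ig_i$. Comparing coefficients in $Ph=\mu_jh$ gives
\[
\qn{k-i}^2\alpha_{i+1}=-(\mu_i-\mu_j)\alpha_i\qquad\text{for }0\leq i<k\,.
\]
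Therefore $\alpha_i=0$ for $i>j$, and the numbers $s_i=\alpha_i\gb{k}{i}$ satisfy the stated recursion. Their sum is $Q_j(k)=1$.

Finally, $h$ is orthogonal to $U_{j-1}$, so $0<h\tr h=\alpha_j\,g_j\tr h$. By~\eqref{eq:eigen} the number $g_j\tr h$ is an eigenvalue of the positive semidefinite matrix $\sum_{|T|=j}\one_T\one_T\tr$. Hence $\alpha_j>0$.
\end{proof}

For the case $b<k$ of Theorem~\ref{thm:interval} we also need the result from which Wilson deduced Theorem~\ref{thm:EKR}. Here $I$ is the identity matrix and $J$ is the all-ones matrix.

\begin{theorem}[Wilson~\cite{Wilson}]\label{thm:wilson}
Let $q=1$, $1\leq t<k$, and $n\geq(t+1)(k-t+1)$. There is an invariant matrix $M$ with $M(x)=0$ for all $x\geq t$ such that $I+M-c_t^{-1}J$ is positive semidefinite.
\end{theorem}

\section{Proof of Theorems~\ref{thm:sets},~\ref{thm:interval}, and~\ref{thm:spaces}}\label{sec:proof}

We first define the matrices on which the proof rests. Let $t\in[0,k-1]$. The matrix $\big(\gb{x}{i}\big)_{x,i\in[0,t]}$ is triangular with ones on the diagonal, so there are unique real numbers $\ell_0,\dots,\ell_t$ with
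\begin{align}\label{eq:extrapolate}
\sum_{x=0}^t\ell_x\gb{x}{i}=\gb{k}{i}\qquad\text{for all }i\in[0,t]\,.
\end{align}

\begin{dfn}\label{def:matrices}
For $t\in[0,k-1]$ let $N_t$ be the invariant matrix with
\[
N_t(x)=\begin{cases}
1&\text{if }x=k\,,\\
0&\text{if }t<x<k\,,\\
-\ell_x/v_x&\text{if }x\leq t\,.
\end{cases}
\]
For $t\in[0,k]$ set $W_t=\sum_{u=t}^{k-1}(c_u-c_{u+1})N_u$, so that $W_k=0$.
\end{dfn}

By~\eqref{eq:extrapolate} the sum $\sum_xv_xN_t(x)\gb{x}{i}$ is $0$ for $i\leq t$. For $i>t$ only $x=k$ contributes, and the sum is $\gb{k}{i}$. Together with~\eqref{eq:eigen} and Fact~\ref{fact:expansion} this gives
\begin{align}\label{eq:tail}
\lambda_j(N_t)=\sum_{i=t+1}^js_i\,,
\end{align}
where $s_0,\dots,s_j$ are the coefficients of $Q_j$. The sum is empty for $j\leq t$. Hence $N_t$ vanishes on $U_t$, and so does $W_t$.

The next lemma shows that the matrices $W_t$ have the same prescribed entries as Wilson's. They were studied in a general algebraic setting by Tanaka~\cite{Tanaka2}.

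\begin{lemma}\label{lem:entries}
For $t\in[0,k]$ we have $W_t(k)=c_t-1$ and $W_t(x)=-1$ for $t\leq x<k$. Moreover, $W_t$ is positive semidefinite under the assumptions of Theorem~\ref{thm:wilson}.
\end{lemma}

\begin{proof}
The formula for $W_t(k)$ is a telescoping sum. For the other entries we use downward induction on $t$, the case $t=k$ being void. Let $t<k$. If $t<x<k$, then $N_t(x)=0$ and so $W_t(x)=W_{t+1}(x)=-1$. Now take $T\subseteq A\in X$ with $|T|=t$. Since $W_t\one_T=0$, we have
\[
c_t=\sum_{B\in X,\ B\supseteq T}\big(W_t(A,B)+1\big)=c_t+d_t\big(W_t(t)+1\big)\,,
\]
and hence $W_t(t)=-1$.

For the second statement let $M$ be as in Theorem~\ref{thm:wilson} and set $W=c_t(I+M)-J$. For $|T|=t$ we have $\one_T\tr W\one_T=0$, and thus $W\one_T=0$ as $W$ is positive semidefinite. So $Z=W-W_t$ vanishes on $U_t$ and satisfies $Z(x)=0$ for $x\geq t$. Suppose that $Z\neq0$, let $x<t$ be maximal with $Z(x)\neq0$, and take $T\subseteq A\in X$ with $|T|=x$. Then $(Z\one_T)(A)=d_xZ(x)\neq0$, although $\one_T\in U_t$. Therefore $W_t=W$.
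\end{proof}

The main step is to show that the individual summands of $W_t$ are positive semidefinite.

\begin{lemma}\label{lem:positive}
Let $t\in[0,k-1]$. If $q=1$, assume that
\begin{align}\label{eq:local}
n\geq2k+t(k-1-t)\,.
\end{align}
Then $N_t$ is positive semidefinite. If $q\geq2$ or~\eqref{eq:local} is strict, then its kernel is $U_t$.
\end{lemma}

\begin{proof}
Fix $j\in[t+1,k]$ and let $s_i$ and $\rho_i$ be as in Fact~\ref{fact:expansion}, so that $s_i$ has sign $(-1)^{j-i}$. We have to show that $\lambda_j(N_t)\geq0$, and that $\lambda_j(N_t)>0$ under the stronger assumption.

Suppose first that $q\geq2$. For $i<j$ we have
\[
q^i\qn{n-2i}\geq q^i\qn{2k-2i}=(q^k+q^i)\qn{k-i}
\]
and $\qn{i+1}<q^{i+1}\leq q^k$. So $\rho_i>1$ by~\eqref{eq:rho}. The terms of the alternating sum~\eqref{eq:tail} thus increase strictly in absolute value, and the last one is positive. Hence $\lambda_j(N_t)>0$.

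For the rest of the proof let $q=1$. Write $K=k-t$, $D=n-k$, and $m=j-t\in[1,K]$. In this notation~\eqref{eq:local} reads
\begin{align}\label{eq:local2}
D\geq(t+1)K\,.
\end{align}
If $m=1$, then $\lambda_j(N_t)=s_j>0$. If $m=2$, then
\[
\lambda_j(N_t)=|s_{t+1}|(\rho_{t+1}-1)=|s_{t+1}|\Big(\frac{n-2t-2}{(K-1)(t+2)}-1\Big)=|s_{t+1}|\,\frac{D-(t+1)K}{(K-1)(t+2)}\,,
\]
which is non-negative, and positive if~\eqref{eq:local2} is strict. If $t=0$, then $s_0=Q_j(0)$ and~\eqref{eq:kneser} give $\lambda_j(N_0)=1-s_0\geq1-(k)_j/(n-k)_j$, which is non-negative, and positive if $n>2k$.

It remains to treat $t\geq1$ and $K\geq m\geq3$. Here we use
\begin{align}\label{eq:head}
\lambda_j(N_t)=1-(s_0+\dots+s_t)
\end{align}
together with the following two claims.

\begin{claim}\label{cl:between}
The sum $s_0+\dots+s_t$ lies between $0$ and $s_t$.
\end{claim}

\begin{proof}
As the signs alternate, it suffices to show that $\rho_i\geq1$ for $0\leq i<t$. Since $j\leq k$, we have $\frac{j-i}{k-i}\geq\frac{j-t}{k-t}=\frac mK$. Further, $i+1\leq t$, and~\eqref{eq:local2} gives $n+1-i-j\geq D+2-t>t(K-1)$. Hence
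\[
\rho_i=\frac{j-i}{k-i}\cdot\frac{n+1-i-j}{i+1}>\frac{m(K-1)}{K}\geq2\,.\qedhere
\]
\end{proof}

\begin{claim}\label{cl:small}
If $m\geq4$, then $|s_t|<1$.
\end{claim}

\begin{proof}
We have $|s_t|=|Q_j(0)|\rho_0\cdots\rho_{t-1}$. Using~\eqref{eq:kneser} and $n+1-j=D-m+K+1$, this becomes
\[
|s_t|=\binom{j}{t}\frac{(K)_m\,(n+1-j)_t}{(D)_{m+t}}
=\binom{t+m}{m}\frac{(K)_m}{(D)_m}\prod_{i=0}^{t-1}\Big(1+\frac{K+1}{D-m-i}\Big)\,.
\]
By~\eqref{eq:local2} we have $(K)_m/(D)_m\leq(K/D)^m\leq(t+1)^{-m}$. Moreover,
\[
\binom{t+m}{m}(t+1)^{-m}=\prod_{i=1}^m\frac{t+i}{i(t+1)}\leq\frac{(t+2)(t+3)(t+4)}{24(t+1)^3}\,,
\]
because no factor of the product exceeds $1$ and $m\geq4$. For $i<t$ we have $D-m-i\geq tK-i>t(K-1)$, and $K\geq4$ implies $\frac{K+1}{K-1}\leq\frac53$. Altogether,
\[
|s_t|\leq\frac{(t+2)(t+3)(t+4)}{24(t+1)^3}\Big(1+\frac{5}{3t}\Big)^t\,.
\]
For $t=1$ the right side equals $\frac56$. The first factor decreases with $t$, so for $t\geq2$ the right side is at most $\frac{5}{27}e^{5/3}<\frac{5}{27}\cdot5.3<1$.
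\end{proof}

If $m$ is odd, then $s_t<0$, and~\eqref{eq:head} and Claim~\ref{cl:between} yield $\lambda_j(N_t)\geq1$. If $m$ is even, then $m\geq4$, and the two claims yield $\lambda_j(N_t)\geq1-s_t>0$.
\end{proof}

We can now prove the general statement, in which $t_\cF$ is replaced by an arbitrary lower bound for it.

\begin{prop}\label{prop:general}
Let $n\geq2k$ and $0\leq a<b\leq k$. If $q=1$, assume~\eqref{eq:range2}. Let $\cF\subseteq X$ and let $\tau\colon\cF\to[a,b]$ satisfy $|A\cap B|\geq\tau(A)$ for all $A,B\in\cF$. Then
\[
\sum_{A\in\cF}\frac{1}{c_{\tau(A)}}\leq1\,.
\]
If $q\geq2$ or~\eqref{eq:range2} is strict, then equality implies that $\tau$ takes a single value $t$ and $|\cF|=c_t$.
\end{prop}

\begin{proof}
Write $w(A)=1/c_{\tau(A)}$ and $\Phi=\sum_{A\in\cF}w(A)$. For $u\in[a,k]$ define $f_u\in\mathbb{R}^X$ by $f_u(A)=w(A)$ if $A\in\cF$ and $\tau(A)\leq u$, and $f_u(A)=0$ otherwise.

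A pair $(A,B)\in\cF^2$ contributes to $f_u\tr N_uf_u$ exactly when $u$ is at least $\sigma(A,B)=\max\{\tau(A),\tau(B)\}$. Since $|A\cap B|\geq\sigma(A,B)$, Lemma~\ref{lem:entries} tells us that $W_{\sigma(A,B)}(A,B)$ equals $-1$ if $A\neq B$ and $c_{\tau(A)}-1$ if $A=B$. Therefore
\begin{align*}
\sum_{u=a}^{k-1}(c_u-c_{u+1})f_u\tr N_uf_u
&=\sum_{A,B\in\cF}w(A)w(B)\,W_{\sigma(A,B)}(A,B)\\
&=\sum_{A\in\cF}w(A)^2c_{\tau(A)}-\Phi^2=\Phi-\Phi^2\,.
\end{align*}
As $f_u=f_b$ for $u\geq b$, we obtain
\begin{align}\label{eq:identity}
\Phi(1-\Phi)=\sum_{u=a}^{b-1}(c_u-c_{u+1})f_u\tr N_uf_u+f_b\tr W_bf_b\,.
\end{align}
The matrices $N_a,\dots,N_{b-1}$ are positive semidefinite by Lemma~\ref{lem:positive}. The same is true of $W_b$. Indeed, this is trivial if $b=k$ and follows from Lemma~\ref{lem:positive} if $q\geq2$. In the remaining case~\eqref{eq:range2} gives
\begin{align}\label{eq:compare}
n\geq2k+(b-1)(k-b)=(b+1)(k-b+1)+b-1\,,
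\end{align}
so Lemma~\ref{lem:entries} applies. Thus all terms on the right side of~\eqref{eq:identity} are non-negative and $\Phi\leq1$.

Now suppose that $\Phi=1$ and that $q\geq2$ or~\eqref{eq:range2} is strict. Let $t$ be the minimum of $\tau$. If $t=b$, there is nothing to show. Otherwise~\eqref{eq:identity} forces $f_t\tr N_tf_t=0$. By Lemma~\ref{lem:positive} we get $f_t\in U_t$, and hence $W_tf_t=0$. Writing $\phi=|\tau^{-1}(t)|/c_t>0$, Lemma~\ref{lem:entries} gives
\[
0=f_t\tr W_tf_t=\phi-\phi^2\,.
\]
So $\phi=1=\Phi$, which means that $\cF=\tau^{-1}(t)$ and $|\cF|=c_t$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:sets} and~\ref{thm:interval}]
The maximum of $t(k-1-t)$ over $t\in[0,k-1]$ is $\lfloor(k-1)^2/4\rfloor$, so it suffices to prove Theorem~\ref{thm:interval}.

If~\eqref{eq:range2} holds, then~\eqref{eq:interval} follows from Proposition~\ref{prop:general} with $q=1$. For a $t$-star with $t\in[a,b]$ we have $\tau\geq t$, so the sum is at least $1$ and hence equal to $1$. Conversely, if~\eqref{eq:range2} is strict and equality holds, then $\cF$ is $t$-intersecting and has size $\binom{n-t}{k-t}$ for some $t\in[a,b]$. For $t=0$ this means that $\cF$ is the $0$-star $[n]^{(k)}$. For $t\geq1$ we have $n>(t+1)(k-t+1)$. This follows from the strict form of~\eqref{eq:compare} if $t=b$, and from
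\[
2k+t(k-1-t)=(t+1)(k-t+1)+(k-t-1)
\]
if $t<b$. So $\cF$ is a $t$-star by Theorem~\ref{thm:EKR}.

It remains to show that~\eqref{eq:range2} is necessary. Suppose that $k<n<2k+t(k-1-t)$ for some $t\in[a,b-1]$ and consider Frankl's family
\[
\cH_t=\big\{A\in[n]^{(k)}\colon|A\cap[t+2]|\geq t+1\big\}\,.
\]
It is $t$-intersecting, so $\tau\geq t$ on $\cH_t$, and $\tau(A)\geq t+1$ whenever $[t+2]\subseteq A$. Hence the sum in~\eqref{eq:interval} is at least
\begin{align}
\frac{(t+2)\binom{n-t-2}{k-t-1}}{\binom{n-t}{k-t}}+\frac{\binom{n-t-2}{k-t-2}}{\binom{n-t-1}{k-t-1}}
&=\frac{(t+2)(k-t)(n-k)}{(n-t)(n-t-1)}+\frac{k-t-1}{n-t-1}\notag\\
&=1+\frac{(n-k)\big(2k+t(k-1-t)-n\big)}{(n-t)(n-t-1)}\,,\label{eq:example}
\end{align}
which is larger than $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spaces}]
For $n\geq2k$ apply Proposition~\ref{prop:general} with $a=0$, $b=k$, and $\tau=t_\cF$. This gives the inequality and shows that only the families in the statement can attain equality. For each of these families the sum is at least $1$, so they do attain it. For $k<n<2k$ let $\cF$ consist of the $k$-dimensional subspaces of a fixed $(k+1)$-dimensional space. Then $t_\cF(A)=k-1$ for all $A\in\cF$, and the sum equals $\qn{k+1}/\qn{n-k+1}>1$.
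\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

When $n$ equals the threshold~\eqref{eq:range} and $k\geq2$, stars are not the only extremal families. Indeed,~\eqref{eq:example} shows that $\cH_t$ attains equality in~\eqref{eq:main} for $t=\lfloor(k-1)/2\rfloor$ and for $t=\lceil(k-1)/2\rceil$. We have not determined all extremal families for this value of $n$.

Lemma~\ref{lem:positive} also has a direct combinatorial consequence.

\begin{remark}\label{rem:tight}
Let $0\leq t<k$ and $n\geq2k+t(k-1-t)$. Given a $t$-intersecting family $\cF\subseteq[n]^{(k)}$, join two members if they share exactly $t$ points, and let $G$ be the adjacency matrix of the resulting graph. By~\eqref{eq:extrapolate} we have $\ell_t=\binom kt$, so the principal submatrix of $N_t$ indexed by $\cF$ is $I-G/d_t$. Hence the spectral radius of $G$ is at most $d_t=\binom{n-k}{k-t}$, and $t$-stars attain this bound. The bound fails for $2k-t\leq n<2k+t(k-1-t)$, because the members of $\cH_t$ that do not contain $[t+2]$ induce a regular graph of degree $\frac{(t+1)(k-t)}{n-k}\binom{n-k}{k-t}$.
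\end{remark}

Below the threshold~\eqref{eq:range} one may ask for the maximum of the sum in~\eqref{eq:main}. In view of~\cite{AK}, the natural candidates are the families $\{A\in[n]^{(k)}\colon|A\cap[m]|\geq h\}$. We do not know whether one of them is always optimal.

\begin{thebibliography}{99}

\bibitem{AK} R.~Ahlswede and L.~H. Khachatrian, \emph{The complete intersection theorem for systems of finite sets}, European J. Combin. \textbf{18} (1997), 125--136.

\bibitem{Borg} P.~Borg, \emph{A short proof of a cross-intersection theorem of Hilton}, Discrete Math. \textbf{309} (2009), 4750--4753.

\bibitem{Bradac} D.~Brada\v{c}, \emph{A generalization of Tur\'an's theorem}, arXiv:2205.08923 (2022).

\bibitem{Delsarte} P.~Delsarte, \emph{An algebraic approach to the association schemes of coding theory}, Philips Res. Rep. Suppl. \textbf{10} (1973).

\bibitem{Delsarte2} P.~Delsarte, \emph{Association schemes and $t$-designs in regular semilattices}, J. Combin. Theory Ser. A \textbf{20} (1976), 230--243.

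\bibitem{EKR} P.~Erd\H{o}s, C.~Ko, and R.~Rado, \emph{Intersection theorems for systems of finite sets}, Quart. J. Math. Oxford Ser. (2) \textbf{12} (1961), 313--320.

\bibitem{Frankl} P.~Frankl, \emph{The Erd\H{o}s--Ko--Rado theorem is true for $n=ckt$}, Combinatorics (Keszthely, 1976), Colloq. Math. Soc. J\'anos Bolyai \textbf{18}, North-Holland, 1978, 365--375.

\bibitem{FW} P.~Frankl and R.~M. Wilson, \emph{The Erd\H{o}s--Ko--Rado theorem for vector spaces}, J. Combin. Theory Ser. A \textbf{43} (1986), 228--236.

\bibitem{GG} C.~Godsil and K.~Guo, \emph{Using the existence of $t$-designs to prove Erd\H{o}s--Ko--Rado}, Discrete Math. \textbf{342} (2019), 2846--2849.

\bibitem{GM} C.~Godsil and K.~Meagher, \emph{Erd\H{o}s--Ko--Rado theorems: algebraic approaches}, Cambridge University Press, 2016.

\bibitem{Hilton} A.~J.~W. Hilton, \emph{An intersection theorem for a collection of families of subsets of a finite set}, J. London Math. Soc. (2) \textbf{15} (1977), 369--376.

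\bibitem{Hsieh} W.~N. Hsieh, \emph{Intersection theorems for systems of finite vector spaces}, Discrete Math. \textbf{12} (1975), 1--16.

\bibitem{Lovasz} L.~Lov\'asz, \emph{On the Shannon capacity of a graph}, IEEE Trans. Inform. Theory \textbf{25} (1979), 1--7.

\bibitem{MT} D.~Malec and C.~Tompkins, \emph{Localized versions of extremal problems}, European J. Combin. \textbf{112} (2023), 103715.

\bibitem{Tanaka} H.~Tanaka, \emph{Classification of subsets with minimal width and dual width in Grassmann, bilinear forms and dual polar graphs}, J. Combin. Theory Ser. A \textbf{113} (2006), 903--910.

\bibitem{Tanaka2} H.~Tanaka, \emph{The Erd\H{o}s--Ko--Rado basis for a Leonard system}, Contrib. Discrete Math. \textbf{8} (2013), 41--59.

\bibitem{Tompkins} C.~Tompkins, \emph{An intersection-weighted Erd\H{o}s--Ko--Rado theorem}, arXiv:2605.04799 (2026).

\bibitem{WZ} J.~Wang and H.~Zhang, \emph{Cross-intersecting families and primitivity of symmetric systems}, J. Combin. Theory Ser. A \textbf{118} (2011), 455--462.

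\bibitem{Wilson} R.~M. Wilson, \emph{The exact bound in the Erd\H{o}s--Ko--Rado theorem}, Combinatorica \textbf{4} (1984), 247--257.

\end{thebibliography}

\end{document}
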